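# A short proof of the Fehm–Touchard theorems on linear theories of global fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fehm and Touchard determined when a global field, viewed as a vector space over itself with predicates for absolute values, has a decidable theory. We give a short proof of their two main theorems. A single translation into Presburger arithmetic handles finite places, real places, families of such places, and completions. At a complex place, two explicit formulas define squaring on the whole field.

## 1. Introduction

Let $k$ be a global field. For a place $\mathfrak p$ with completion $k_{\mathfrak p}$, define on $k$ and on $k_{\mathfrak p}$
$$L_{\mathfrak p}(x,y)\iff |x|_{\mathfrak p}\le |y|_{\mathfrak p},\qquad M_{\mathfrak p}(x,y,z)\iff |xy|_{\mathfrak p}=|z|_{\mathfrak p}.$$
For $K=k$ or $K=k_{\mathfrak p}$, write $\underline K=(K,+,0,1,(\cdot_\lambda)_{\lambda\in k})$, where $\cdot_\lambda$ is multiplication by $\lambda$. The terms of this language are the affine-linear forms over $k$. We write $\mathrm{Th}_\exists$ for the existential theory.

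We prove the following results of Fehm and Touchard [FT, Theorems 1.1 and 1.2].

**Theorem 1.** *Let $\mathfrak p$ be a place of $k$, and write $L=L_{\mathfrak p}$, $M=M_{\mathfrak p}$.*

*(a) If $\mathfrak p$ is finite, then $\mathrm{Th}(\underline k,L,M)=\mathrm{Th}(\underline{k_{\mathfrak p}},L,M)$, and this theory is decidable.*

*(b) If $\mathfrak p$ is real, then $\mathrm{Th}(\underline k,L)=\mathrm{Th}(\underline{k_{\mathfrak p}},L)$, and this theory is decidable. The theory $\mathrm{Th}(\underline k,L,M)$ is undecidable and differs from $\mathrm{Th}(\underline{k_{\mathfrak p}},L,M)$. Moreover, $\mathrm{Th}_\exists(\underline k,L,M)$ is Turing equivalent to $\mathrm{Th}_\exists(k,+,\cdot)$.*

*(c) If $\mathfrak p$ is complex, view $k$ inside $k_{\mathfrak p}=\mathbb C$. Then $\mathrm{Th}(k,+,L)$ is undecidable and differs from $\mathrm{Th}(\mathbb C,+,L)$. If $k\cap\mathbb Ri=\{0\}$, then $\mathrm{Th}_\exists(\underline k,L)$ is decidable. Otherwise it is Turing equivalent to $\mathrm{Th}_\exists(k\cap\mathbb R,+,\cdot)$.*

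**Theorem 2.** *Let $S_1\subseteq S_0$ be sets of places of $k$. Then*
$$\mathrm{Th}\big(\underline k,(L_{\mathfrak p})_{\mathfrak p\in S_0},(M_{\mathfrak p})_{\mathfrak p\in S_1}\big)$$
*is decidable if and only if $S_0$ contains no complex place and $S_1$ contains no infinite place.*

### Previous work

Van den Dries [D] proved quantifier elimination for ordered and valued vector spaces. This covers one non-complex place without $M$. Weispfenning [W] gave elimination algorithms for linear formulas. Gou, Mittal, Tran and Yang [GMTY, Theorem 2.6] recently gave a direct elimination for $\mathbb Q_p$ using covers by balls, again for one place and without $M$. Bodirsky and Fehm [BF] used weak approximation to combine linear constraints at several places.

To our knowledge, the only proof of Theorems 1 and 2 is that of [FT]. Its decidability argument has five stages:

1. Axiomatize valued vector spaces and eliminate quantifiers by embedding into saturated models.
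2. Add the group law on values by a theorem on resplendent relative quantifier elimination. (An unpublished strengthening of the result of this stage, due to Kartas, is mentioned in [FT].)
3. Pass to a one-sorted language by a bi-interpretation.
4. Import van den Dries's theorem for real places.
5. Prove model completeness for several places, using weak approximation for systems of linear equations.

At a complex place, [FT] define multiplication on $k\cap\mathbb R$ by approximating similar triangles. Their appendix extends this to $k$ by further limit arguments.

### What is new

**Decidability.** Lemma 3 and Proposition 4 replace all five stages. We record both signs and valuations in $\mathbb Z\cup\{\infty\}$, and replace a quantifier over $x$ by quantifiers over the recorded values of $x-a_1,\dots,x-a_n$. The rest of the formula is carried along unchanged, so $M$ requires no extra work. The proof even allows predicates linking different places, such as $v_2(x)=v_3(y)$ on $\mathbb Q$.

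**Undecidability.** Lemmas 5 and 6 define squaring on all of $k$ by two short calculations. They replace both the similar-triangle construction and the appendix of [FT].

The general idea of moving quantifiers to the value group is classical; see Cohen [C]. Combining places by weak approximation is as in [BF, FT]. Section 4, on existential theories, follows the ideas of [FT], with complete proofs. We use no result of [FT], [D], [W], [BF] or [GMTY]. The axiomatizations in [FT] are additional results, which we neither need nor reprove.

### Tools and conventions

We use five classical theorems.

- **Weak approximation [AW].** For a finite set $S$ of places, $k$ is dense in $\prod_{\mathfrak p\in S}k_{\mathfrak p}$.
- **Presburger [P].** The theory of $(\mathbb Z,+,<,0,1)$ is decidable.
- **Tarski [T].** The ordered field $\mathbb R$ has effective quantifier elimination and a decidable theory.
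- **J. Robinson [R].** For every number field $F$, $\mathrm{Th}(F,+,\cdot)$ is undecidable.
- **Siegel [S].** An element of a number field that is positive under every real embedding is a sum of four squares in that field.

Elements and places of $k$ are coded in the usual way, with finite places given by prime ideals and real places by isolating intervals. From these codes one can compute valuations, signs and sizes of residue fields.

A theory is *decidable* if an algorithm, given a sentence of its language, determines whether the sentence belongs to the theory. In Theorem 2 one algorithm will work for all admissible $S_0,S_1$. When these sets are computable, so that the language is computable, the theory is therefore a computable set.

## 2. Translation into Presburger arithmetic

Let $\mathbb Z_\infty=(\mathbb Z\cup\{\infty\},+,<,0,1,\infty)$, where $\infty$ is the largest element and is absorbing for addition. This structure is interpretable in $(\mathbb Z,+,<,0,1)$, by coding $n$ as $2n$ and $\infty$ as $1$. Its theory is therefore decidable. We call its formulas *Presburger formulas*.

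Fix a finite nonempty set $S$ of non-complex places. Let $K=k$; if $S=\{\mathfrak p\}$, we also allow $K=k_{\mathfrak p}$. The constructions below are effective uniformly in $S$, and **they produce the same formulas for both choices of $K$**.

For $\mathfrak p\in S$ define $\nu_{\mathfrak p}\colon K\to\mathbb Z_\infty$ as follows. If $\mathfrak p$ is finite, it is the normalized valuation. If $\mathfrak p$ is real, it takes the values $1,-1,\infty$ on positive elements, negative elements and zero, respectively. In both cases:

(i) $\nu_{\mathfrak p}(x)=\infty$ if and only if $x=0$.

(ii) $\nu_{\mathfrak p}$ is locally constant on $K^\times$ in the topology of $\mathfrak p$.

(iii) For $\lambda\in k^\times$, the value $\nu_{\mathfrak p}(\lambda x)$ is obtained from $\nu_{\mathfrak p}(x)$ by a Presburger-definable function computable from $\lambda$: a shift, or an exchange of $1$ and $-1$.

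Put $\nu(x)=(\nu_{\mathfrak p}(x))_{\mathfrak p\in S}\in\mathbb Z_\infty^S$.

**Lemma 3.** *For each $n\ge1$ one can compute a Presburger formula $E_n$ with the following property. For all $a_1,\dots,a_n\in K$ and $\gamma_1,\dots,\gamma_n\in\mathbb Z_\infty^S$, putting $\delta_{ij}=\nu(a_i-a_j)$, we have*
$$\exists x\in K\ \bigwedge_{i=1}^n\nu(x-a_i)=\gamma_i\quad\iff\quad E_n\big((\gamma_i)_i,(\delta_{ij})_{i,j}\big).$$

*Proof.* First consider a single place $\mathfrak p$, and suppose that no $\gamma_i$ is $\infty$.

Suppose $\mathfrak p$ is real. The order on $K$ is dense and has no endpoints. So a solution exists exactly when all $\gamma_i$ are $\pm1$ and every prescribed upper bound exceeds every prescribed lower bound. The latter says that $\delta_{ij}=1$ whenever $\gamma_i=-1$ and $\gamma_j=1$.

Suppose $\mathfrak p$ is finite, with uniformizer $\pi$ and residue field of size $q$. (The size is the same for $k$ and $k_{\mathfrak p}$.) We claim that a solution exists exactly when:

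(A) $\delta_{ij}=\gamma_i$ whenever $\gamma_i<\gamma_j$, and $\delta_{ij}\ge\gamma_i$ whenever $\gamma_i=\gamma_j$;

(B) there is no set $I$ of $q$ indices with $\gamma_i=\gamma_j=\delta_{ij}$ for all distinct $i,j\in I$.

If $x$ is a solution, (A) follows from the ultrametric inequality. If (B) failed, the elements $(x-a_i)/\pi^{\gamma_i}$ for $i\in I$ would have $q$ distinct nonzero residues, which is impossible.

Conversely, assume (A) and (B), and renumber so that $\gamma_1$ is maximal. Replacing $a_i$ by $(a_i-a_1)/\pi^{\gamma_1}$ and $\gamma_i$ by $\gamma_i-\gamma_1$, we may assume $a_1=0$ and $\gamma_1=0$. By (A), $\nu_{\mathfrak p}(a_i)=\gamma_i$ if $\gamma_i<0$, and $a_i$ lies in the valuation ring if $\gamma_i=0$. By (B), the residues of the $a_i$ with $\gamma_i=0$ do not exhaust the residue field. Any $x$ in the valuation ring with a missing residue is a solution. This proves the claim.

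Now return to $S$. Let $C_{\mathfrak p}$ be the Presburger formula saying that the $\mathfrak p$-coordinates of the $\gamma_i$ are finite and that the criterion above holds at $\mathfrak p$. Take
$$E_n:\qquad \Big(\bigvee_i\bigwedge_j\gamma_j=\delta_{ij}\Big)\ \vee\ \bigwedge_{\mathfrak p\in S}C_{\mathfrak p}.$$
The first part says that some $a_i$ is a solution. By (i), any other solution makes the second part true. Conversely, suppose the second part holds. Then the equations at each $\mathfrak p$ have a nonempty set of solutions, which is open by (ii). If $|S|=1$ we are done, and otherwise weak approximation gives a common solution. ∎

Call a condition *reduced* if it has the form
$$\theta\big(\nu(t_1),\dots,\nu(t_m)\big),$$
where $\theta$ is a Presburger formula, possibly with quantifiers, and the $t_j$ are affine-linear forms over $k$.

**Proposition 4.** *Consider the language of $\underline K$ with $L_{\mathfrak p}$ for $\mathfrak p\in S$ and $M_{\mathfrak p}$ for finite $\mathfrak p\in S$. From any formula one can compute a reduced condition, with no new free variables, that is equivalent to it in $K$.*

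*Proof.* We use induction on the formula. For atomic formulas,
$$\begin{aligned}
s=t&\iff \nu_{\mathfrak p}(s-t)=\infty &&(\text{any }\mathfrak p\in S),\\
L_{\mathfrak p}(s,t)&\iff \nu_{\mathfrak p}(s)\ge\nu_{\mathfrak p}(t)&&(\mathfrak p\text{ finite}),\\
M_{\mathfrak p}(s,t,u)&\iff \nu_{\mathfrak p}(s)+\nu_{\mathfrak p}(t)=\nu_{\mathfrak p}(u)&&(\mathfrak p\text{ finite}),\\
L_{\mathfrak p}(s,t)&\iff \nu_{\mathfrak p}(t-s)+\nu_{\mathfrak p}(t+s)\ne0&&(\mathfrak p\text{ real}).
\end{aligned}$$
In the last line both sides say that $(t-s)(t+s)\ge0$. Boolean combinations of reduced conditions are reduced.

It remains to apply $\exists x$ to a reduced condition involving $x$. By (iii), we may divide each form involving $x$ by its coefficient of $x$, adjusting $\theta$ accordingly. The forms are then $x-a_1,\dots,x-a_n$ and $b_1,\dots,b_r$, where the $a_i$ and $b_l$ do not involve $x$. By Lemma 3,
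$$\exists x\ \theta\big((\nu(x-a_i))_i,(\nu(b_l))_l\big)$$
is equivalent to
$$\exists\gamma\ \Big[E_n\big(\gamma,(\nu(a_i-a_j))_{i,j}\big)\wedge\theta\big(\gamma,(\nu(b_l))_l\big)\Big].$$
Here $\gamma$ is a tuple of variables over $\mathbb Z_\infty$, so this condition is reduced. ∎

For a sentence, the resulting forms $t_j$ are constants in $k$. We compute the $\nu(t_j)$ and decide the resulting Presburger sentence. When $S=\{\mathfrak p\}$, that sentence is the same for $k$ and $k_{\mathfrak p}$. This proves **Theorem 1(a) and the first sentence of Theorem 1(b)**.

It also proves **the "if" direction of Theorem 2**. Given a sentence, let $S$ consist of the places occurring in it together with one fixed finite place.

*Remark.* The induction uses only that atomic formulas are equivalent to reduced conditions. Decidability therefore persists if we add a predicate for every reduced condition. This includes all Presburger relations among valuations at different places.

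## 3. Squaring at an infinite place

From now on $\mathfrak p$ is infinite. We regard $k$ as a number field inside $\mathbb C$ with the usual absolute value, and write $L,M$ for $L_{\mathfrak p},M_{\mathfrak p}$. If $\mathfrak p$ is complex, then $k$ is dense in $\mathbb C$, since it contains $\mathbb Q+\mathbb Qz$ for some nonreal $z$.

To define multiplication it suffices to define squaring, because
$$z=xy\iff 2z+x^2+y^2=(x+y)^2. \tag{1}$$

**Lemma 5.** *For $x,y\in\mathbb C$,*
$$y=x^2\quad\iff\quad |y+2nx+n^2|=|x+n|^2\ \text{ for }n=-1,0,1.$$

*Proof.* The forward implication is clear. For the converse, suppose $d=y-x^2\ne0$. Dividing the equations by $|d|$ gives $|1+z_n|=|z_n|$, where $z_n=(x+n)^2/d$. Thus $\operatorname{Re}z_n=-\frac12$, that is,
$$\operatorname{Re}(x^2/d)+2n\operatorname{Re}(x/d)+n^2\operatorname{Re}(1/d)=-\tfrac12\qquad(n=-1,0,1).$$
Hence $\operatorname{Re}(x^2/d)=-\frac12$, while $x/d$ and $1/d$ lie in $\mathbb Ri$. But then their quotient $x$ is real, so $x^2/d\in\mathbb Ri$. This is a contradiction. ∎

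So at any infinite place, squaring has the quantifier-free definition
$$y=x^2\iff\bigwedge_{n=-1}^{1}M(x+n,\ x+n,\ y+2nx+n^2). \tag{2}$$
At a complex place, the instances of $M$ in (2) can be defined from $L$.

**Lemma 6.** *Let $\mathfrak p$ be complex and $x,y\in k$. Then $|x|^2<|y|$ if and only if there are $u,w\in k$ with*
$$|x|<|u|,\qquad |w|<|y|,\qquad |w-1+2u|<|w+1|,\qquad |w-1-2u|<|w+1|.$$

*Proof.* Given such $u,w$, square the last two inequalities and average them. This gives $|w-1|^2+4|u|^2<|w+1|^2$, that is, $|u|^2<\operatorname{Re}w$. Hence $|x|^2<|u|^2<|w|<|y|$.

Conversely, suppose $|x|^2<|y|$. Choose real numbers $t,w$ with $|x|^2<t^2<w<|y|$, and put $u=it$. All four inequalities hold, since $(w-1)^2+4t^2<(w+1)^2$. They are strict and $k$ is dense in $\mathbb C$, so they also have a solution in $k$. ∎

**Undecidability in Theorem 1(b) and (c).** If $\mathfrak p$ is real, (1) and (2) define multiplication in $(\underline k,L,M)$. Its theory is undecidable by Robinson's theorem.

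If $\mathfrak p$ is complex, density of $\mathbb Q$ in $\mathbb R$ gives
$$M(x,x,y)\iff\forall z\in k\ \big(|x|^2<|z|\leftrightarrow|y|<|z|\big).$$
By Lemma 6, (2) and (1), multiplication is therefore definable in $(k,+,1,L)$. Here subtraction and integer multiples are defined from $+$. Robinson's theorem shows that $\mathrm{Th}(k,+,1,L)$ is undecidable.

To remove the constant $1$, note that $x\mapsto ex$ is an automorphism of $(k,+,L)$ for every $e\in k^\times$. A sentence $\varphi(1)$ is thus equivalent to $\exists e\,(e+e\ne e\wedge\varphi(e))$. Hence $\mathrm{Th}(k,+,L)$ is undecidable.

The corresponding structures on the completions, $(\underline{\mathbb R},L,M)$ and $(\mathbb C,+,L)$, are effectively interpretable in the ordered field $\mathbb R$. For the first, this uses that the scalars are real algebraic numbers. Their theories are decidable by Tarski's theorem, so they differ from those of $k$. ∎

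**The "only if" direction of Theorem 2.** If the condition on $S_0,S_1$ fails, then $S_0$ contains a complex place or $S_1$ contains a real place. The structure then has one of the undecidable structures above as a reduct. ∎

## 4. Existential theories

Put $F=k\cap\mathbb R$, so that $F=k$ when $\mathfrak p$ is real. It remains to prove the existential statements of Theorem 1.

### 4.1. The decidable case

Let $\mathfrak p$ be complex with $k\cap\mathbb Ri=\{0\}$. If $s\ne t$ in $k$ and $|s|=|t|$, then
$$\operatorname{Re}\frac{s+t}{s-t}=\frac{|s|^2-|t|^2}{|s-t|^2}=0,$$
so $s=-t$. Thus in $k$,
$$L(s,t)\iff s=t\ \vee\ s=-t\ \vee\ |s|<|t|.$$
Also, $\neg L(s,t)$ means $|t|<|s|$, and $s\ne t$ means $|0|<|s-t|$. Every quantifier-free formula is therefore effectively equivalent to a disjunction of systems of linear equations and strict inequalities $|s|<|t|$.

In each system, solve the equations over $k$ and substitute, discarding the system if they are inconsistent. The remaining inequalities define an open subset of some $\mathbb C^m$. This set meets $k^m$ if and only if it is nonempty, which Tarski's algorithm decides. So $\mathrm{Th}_\exists(\underline k,L)$ is decidable.

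### 4.2. Reduction from $\mathrm{Th}_\exists(F,+,\cdot)$

If $\mathfrak p$ is real, (2) defines squaring on $F=k$ without quantifiers in $(\underline k,L,M)$.

Suppose $\mathfrak p$ is complex and $0\ne\alpha\in k\cap\mathbb Ri$. Then
$$F=\{x\in k:|x-\alpha|=|x+\alpha|\}.$$
For $x,y\in F$ we have
$$y=x^2\iff|y+\alpha^2+2\alpha x|=|y-\alpha^2|,$$
since the squares of these two absolute values differ by $4\alpha^2(y-x^2)$. So $F$ and its squaring map are defined without quantifiers in $(\underline k,L)$.

Given an existential sentence about $(F,+,\cdot)$, introduce variables for its subterms, so that multiplication occurs only in unnegated conjuncts $z=xy$. Express these existentially through squaring by (1), and restrict all variables to $F$. This reduces $\mathrm{Th}_\exists(F,+,\cdot)$ to $\mathrm{Th}_\exists(\underline k,L,M)$ in the real case, and to $\mathrm{Th}_\exists(\underline k,L)$ in the complex case with $k\cap\mathbb Ri\ne\{0\}$.

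### 4.3. Reduction to $\mathrm{Th}_\exists(F,+,\cdot)$

We reduce $\mathrm{Th}_\exists(\underline k,L,M)$ to $\mathrm{Th}_\exists(F,+,\cdot)$ at any infinite place. This gives both converse reductions.

*Passing to coordinates.* Fix a basis $e_1,\dots,e_d$ of $k$ over $F$. Given a quantifier-free formula $\varphi(z_1,\dots,z_n)$, substitute $z_j=\sum_l x_{jl}e_l$ with real variables $x_{jl}$, and evaluate $\varphi$ in $\mathbb C$. The real and imaginary parts of all constants involved are algebraic, hence effectively definable in $\mathbb R$. By Tarski's theorem we can compute an equivalent Boolean combination $\varphi'$ of conditions $g(x)=0$ and $g(x)>0$, where the $g$ are integer polynomials. Then $\varphi$ has a solution in $k$ if and only if $\varphi'$ has a solution in $F$. We may assume that no inequality is negated, since $\neg(g>0)$ means $g=0\vee -g>0$.

*Removing the order.* We use the well-known existential definition of the order on $F$. By weak approximation, fix $c\in F$ with $c>0$ and $\sigma(c)<0$ for every real embedding $\sigma$ of $F$ other than the inclusion. For $x\in F$,
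$$x>0\iff x\ne0\ \text{ and }\ x=s+ct\ \text{ for some sums of four squares }s,t\text{ in }F.$$
The backward implication is clear. If $x>0$, use weak approximation to choose $t\in F$ with $0<t<x/c$ and $\sigma(t)>\max\{0,\sigma(x/c)\}$ for all the other real embeddings $\sigma$. Then $t$ and $s=x-ct$ are positive under every real embedding, and Siegel's theorem applies.

*Removing constants.* Write $F=\mathbb Q(\beta)$, let $f$ be the minimal polynomial of $\beta$, and express $c$ as a rational polynomial in $\beta$. We have obtained an existential sentence $\psi(\beta)$ about the field $F$. Every root of $f$ in $F$ is the image of $\beta$ under an automorphism of $F$. So $\psi(\beta)$ is equivalent to
$$\exists z\,\big(f(z)=0\wedge\psi(z)\big).$$
Clear denominators and move negative terms across equations. Finally, replace $0$ and $1$ by existentially quantified variables satisfying $z_0+z_0=z_0$ and $z_1z_1=z_1\ne z_0$. The result is an existential sentence in the language $(+,\cdot)$.

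This completes the proof of Theorem 1. ∎
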